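\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\def\oF{{\mathfrak o}_F}
\def\oFx{{\mathfrak o}_F^\times}
\def\pF{{\mathfrak p}_F}
\def\fA{{\mathfrak A}}
\def\fP{{\mathfrak P}}
\def\tJ{\tilde J}
\def\tI{\tilde I}
\def\tl{\tilde\lambda}
\def\cInd{\operatorname{c-Ind}}
\def\Jord{\operatorname{Jord}}
\def\Sp{\operatorname{Sp}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\St{\operatorname{St}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}

\begin{document}

\title[Simple cuspidals of symplectic groups]{Simple cuspidal representations of symplectic groups: the Jordan set from one integral}
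\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blondel, Henniart and Stevens describing the Jordan set of a simple cuspidal representation of $\Sp(2N,F)$, for any non-archimedean local field $F$ of odd residual characteristic. One matrix coefficient of one intertwining operator is shown to be a non-zero multiple of $(1-q^{-s})^{-1}$. The Jordan set and the Langlands parameter then follow from the general theory of generic representations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $\pi$ be a cuspidal\footnote{All representations are smooth and complex, and cuspidal ones are understood to be irreducible.} representation of $G=\Sp(2N,F)$, where $F$ is a non-archimedean local field, of any characteristic, whose residual characteristic $p$ is odd. Given a self-dual cuspidal representation $\rho$ of some $\GL(k,F)$, write $I(s,\rho,\pi)$ for the representation of $\Sp(2N+2k,F)$ obtained from $\rho|\det|^s\otimes\pi$ by normalised parabolic induction. The pairs $(\rho,s)$ such that $s$ is real, $s\ge1$ and $I(s,\rho,\pi)$ is reducible form the \emph{Jordan set} $\Jord(\pi)$. For $p$-adic $F$, a theorem of M\oe glin \cite{Mo} recovers from this set the parameter that Arthur \cite{Ar} attaches to $\pi$.

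Suppose that $\pi$ is simple in the sense of Gross and Reeder \cite{GR}. Blondel, Henniart and Stevens proved \cite[Theorem 4.16]{BHS2} that
$$\Jord(\pi)=\{(\epsilon_1,1),(\sigma,1)\},$$
with an explicit quadratic character $\epsilon_1$ and an explicit simple cuspidal representation $\sigma$ of $\GL(2N,F)$. The purpose of this note is to prove their theorem more simply.

\medskip

The proof in \cite{BHS2} starts from \cite{BHS1}, where the theory of covers gives the Jordan set of any cuspidal representation up to unramified twists. It removes the twists by normalising the generators of two Hecke algebras. A second proof \cite[\S5]{BHS2}, in characteristic zero, combines \cite{BHS1} with Lapid's theorem on root numbers. Also in characteristic zero, the parameter had been found by Adrian and Kaplan \cite{AK}, from \cite{BHS1} and Rankin--Selberg integrals, and by Oi \cite{Oi}, from endoscopic character identities. Tam \cite{Tam1,Tam2} has extended the method of covers to epipelagic representations, and \cite{BHS3} treats the parameter in characteristic $p$.

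We use none of these results, and we need no cover, Hecke algebra or character identity. We show directly that the standard intertwining operator of $I(s,\sigma,\pi)$ has a pole at $s=0$. On a suitable vector the operator gives a power series in $q^{-s}$. A change of variables and an averaging argument (Lemma~\ref{local}) show that its coefficients have period two, and the first two coefficients turn out to be equal. The pole puts the parameter of $\sigma$ inside that of $\pi$. Only one dimension remains, and the determinant tells us what fills it.

That last step relies on Shahidi's formula for the Plancherel measure and on the existence of the transfer of generic representations to $\GL(2N+1,F)$. These are deep theorems with global proofs, but they hold for all generic cuspidal representations and do not say which parameter belongs to a given one. Covers give the two reducibilities by purely local means. To know that there are no others, however, \cite{BHS1} and \cite{BHS3} also appeal to theorems of this kind.

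\medskip

Several ideas are borrowed. Integrating matrix coefficients over the open cell to find poles is the method of Shahidi \cite{Sh95} and Goldberg--Shahidi \cite{GS}, and Section~\ref{method} follows \cite[\S8]{Sh90}, as do \cite{ACS} and \cite[\S2]{BHS3}. The decomposition \eqref{bruhat} appears in \cite{Sh95} and \cite[\S4.3]{BHS2}. Our first two coefficients are essentially the finite sums that occur as Hecke algebra coefficients in \cite[\S\S4.4--4.5]{BHS2}; we evaluate them again, in a shorter way. The determinant is used to find $\epsilon_1$ in \cite[\S5.2]{BHS2}. Our contribution is the direct reduction of the intertwining integral to these two sums, through Lemma~\ref{local}, which takes the place of the theory of covers and of \cite{BHS1}.

Section~\ref{method} states the general results that we quote and reduces the problem to finding one pole. Section~\ref{simple} defines $\pi$ and $\sigma$. Section~\ref{integral} computes the integral and ends with the Jordan set (Theorem~\ref{main}). Section~\ref{Langlands} gives the Langlands parameter.

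\section{Framework and method}\label{method}

We write $\oF$, $\pF$ and $k_F$ for the ring of integers of $F$, its maximal ideal and the residue field, and $q$ for the cardinality of $k_F$. If $\rho$ is a cuspidal representation of $\GL(k,F)$, then $\phi_\rho$ is the irreducible representation of the Weil group $W_F$ given by the local Langlands correspondence. Characters of $F^\times$ and of $W_F$ are identified, so that $\det\phi_\rho$ is the central character of $\rho$.

\subsection{Intertwining operators and reducibility}

Let $\pi$ be a cuspidal representation of $G$ and $\rho$ a self-dual cuspidal representation of $\GL(k,F)$. Let $P=MU$ and $\bar P=M\bar U$ be opposite parabolic subgroups of $H=\Sp(2N+2k,F)$, with $M=\GL(k,F)\times G$. The standard intertwining operator
$$A(s)f(y)=\int_{\bar U}f(\bar uy)\,d\bar u\qquad (f\in I(s,\rho,\pi),\ y\in H)$$
goes from the representation induced from $P$ to the one induced from $\bar P$. The integral converges absolutely when $s$ has large real part, and $A(s)$ is rational in $q^{-s}$. Its composite with the analogous operator in the other direction is a scalar $\mu(s)^{-1}$. We need two results of Harish-Chandra and Silberger (\cite[\S5.4]{Si}, \cite[\S\S IV, V.2]{Wa}; see also \cite[Lemma 7.6]{GL}).
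\begin{enumerate}
\item[(a)] If $A(s)$ has a pole at $s=0$, then $\mu(0)=0$.
\item[(b)] For real $s>0$, the representation $I(s,\rho,\pi)$ is reducible if and only if $\mu$ has a pole at $s$.
\end{enumerate}

\subsection{The transfer of generic representations}

For a representation $\Sigma$ of $W_F$, put $\Gamma(s,\Sigma)=L(1-s,\Sigma^\vee)/L(s,\Sigma)$. This is the usual $\gamma$-factor, up to a monomial in $q^{-s}$.

\begin{Theorem}[Shahidi; Cogdell, Kim, Piatetski-Shapiro and Shahidi; Lomel\'\i]\label{transfer}
Let $\pi$ be a generic cuspidal representation of $G$. There is a representation $\phi_\pi$ of $W_F$, of dimension $2N+1$ and trivial determinant, which is a direct sum of irreducible self-dual representations and has the following property. For every self-dual cuspidal $\rho$, the function $\mu(s)$ has the same zeros and poles as
$$\Gamma(s,\phi_\rho\otimes\phi_\pi)\,\Gamma(-s,\phi_\rho\otimes\phi_\pi)\,\Gamma(2s,\wedge^2\phi_\rho)\,\Gamma(-2s,\wedge^2\phi_\rho).$$
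\end{Theorem}

Here $\phi_\pi$ is the parameter of the transfer of $\pi$ to $\GL(2N+1,F)$, constructed in \cite[\S7, Theorem 7.3]{CKPSS} in characteristic zero and in \cite[Propositions 9.3, 9.4, Theorem 9.6]{Lom} in characteristic $p$. The determinant is trivial because the transfer is a local component of a global one, whose central character is trivial at almost all places. The expression of $\mu$ by Langlands--Shahidi factors is \cite[Corollary 3.6]{Sh90}, and \cite{Lom} in characteristic $p$. These factors agree with the Galois ones, up to constants, by the Langlands correspondence for general linear groups and \cite{He,HL1,HL2}.

\subsection{One pole is enough}

\begin{Proposition}\label{criterion}
Let $\pi$ be a generic cuspidal representation of $G$, and let $\sigma$ be a self-dual cuspidal representation of $\GL(2N,F)$ with central character $\omega\ne1$. If the operator $A(s)$ of $I(s,\sigma,\pi)$ has a pole at $s=0$, then
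$$\phi_\pi=\omega\oplus\phi_\sigma\qquad\text{and}\qquad\Jord(\pi)=\{(\omega,1),(\sigma,1)\}.$$
\end{Proposition}

\begin{proof}
The representations $\Sigma=\phi_\rho\otimes\phi_\pi$ and $\Sigma=\wedge^2\phi_\rho$ are unitary. So, on the real line, $\Gamma(s,\Sigma)$ can vanish only at $0$ and can have a pole only at $1$, and each happens exactly when $\Sigma$ contains the trivial representation. By (b) and Theorem~\ref{transfer}, $\Jord(\pi)$ therefore consists of the pairs $(\rho,1)$ with $\phi_\rho\subset\phi_\pi$.

Now take $\rho=\sigma$. By (a) we have $\mu(0)=0$, so $\phi_\sigma\otimes\phi_\pi$ or $\wedge^2\phi_\sigma$ contains the trivial representation. In the second case $\phi_\sigma$ would be symplectic, which contradicts $\det\phi_\sigma=\omega\neq1$. Hence $\phi_\sigma\subset\phi_\pi$. The complement has dimension one, and it equals $\omega^{-1}=\omega$ because $\det\phi_\pi=1$.
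\end{proof}

\section{Simple cuspidals}\label{simple}

\subsection{Notation}

Fix a character $\psi$ of $F$, trivial on $\pF$ but not on $\oF$. Let $\delta$ be the non-trivial quadratic character of $k_F^\times$, also viewed as a character of $\oFx$, and put $\xi=q^{-1/2}\sum_{a\in k_F^\times}\delta(a)\psi(a)$. Then
\begin{equation}\label{gauss}
\xi^2=\delta(-1)=(-1)^{\frac{q-1}2},\qquad\sum_{x\in k_F}\psi(ax^2)=q^{1/2}\delta(a)\xi\quad(a\in k_F^\times).
\end{equation}

The group $G$ preserves the alternating form $h$ on $V=F^{2N}$ whose matrix is antidiagonal, with entries $1$ in the first $N$ rows and $-1$ in the others. We write $x^*$ for the adjoint of $x\in M_{2N}(F)$ and call $x$ \emph{skew} if $x^*=-x$.

Let $\fA$ be the ring of matrices over $\oF$ that are upper triangular modulo $\pF$, and let $\fP$ be its radical. Put $\nu(x)=\sup\{j\in\mathbb Z\mid x\in\fP^j\}$. The involution $*$ preserves $\nu$ and the trace. Under the pairing $\psi(\tr xy)$, the annihilator of $\fP^j$ is $\fP^{1-j}$. The diagonal entries identify $\fA/\fP$ with the set of families $(d_i)$ in $k_F$ indexed by $i\in\mathbb Z/2N\mathbb Z$, and $*$ acts by $(d_i)\mapsto(d_{1-i})$. Finally, put $\tI(1)=1+\fP$ and $I(1)=G\cap\tI(1)$.

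\subsection{The representation of the symplectic group}

Let $\beta$ be a skew element with $\beta\fP=\fA$. Thus $\beta\in\fP^{-1}$, the entries $\beta_{i+1,i}$ are units, and $\beta_{1,2N}$ has valuation $-1$. Conjugation by $\beta$ preserves $\fA$ and acts on $\fA/\fP$ by the cyclic shift $(d_i)\mapsto(d_{i-1})$. The characteristic polynomial of $\beta^{-1}$ is Eisenstein, so $E=F[\beta]$ is totally ramified of degree $2N$, with uniformizer $\beta^{-1}$. As $\beta$ is skew,
\begin{equation}\label{skew}
\tr(\beta x^*)=-\tr(\beta x)\qquad(x\in M_{2N}(F)).
\end{equation}

The formula $\psi_\beta(x)=\psi(\tr\beta(x-1))$ defines a character of $\tI(1)$, trivial on $1+\fP^2$. On $I(1)$ it reads
\begin{equation}\label{affine}
\psi_\beta(x)=\psi\Bigl(2\sum_{i<N}\beta_{i+1,i}\,x_{i,i+1}+\beta_{N+1,N}\,x_{N,N+1}+\beta_{1,2N}\,x_{2N,1}\Bigr).
\end{equation}
Skewness puts no constraint on the $N+1$ entries of $\beta$ appearing here, so every affine generic character of $I(1)$ has this form. The simple cuspidal representations of $G$ \cite[\S9]{GR} are therefore exactly the
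$$\pi=\cInd_{\{\pm1\}I(1)}^G\lambda,\qquad\lambda=\chi\otimes\psi_\beta,$$
with $\beta$ as above and $\chi$ a character of $\{\pm1\}$. We fix one of them.

It is generic. Indeed, the right side of \eqref{affine}, without its last term, defines a non-degenerate character $\theta$ of the upper unipotent subgroup $U_G$ of $G$. It agrees with $\lambda$ on $U_G\cap\{\pm1\}I(1)$, so $f\mapsto\int_{U_G}f(u)\theta(u)^{-1}du$ is a non-zero Whittaker functional.

\subsection{The representation of the general linear group}\label{sigma}

Put
$$\tJ=E^\times\tI(1)=\beta^{\mathbb Z}\oFx\tI(1).$$
The elements of $\tJ$ with $\nu=-j$ form the union of the cosets $a\beta^j+\fP^{1-j}$, for $a\in\oFx$. We have $\nu(xy)=\nu(yx)=\nu(x)+\nu(y)$ whenever $x\in\tJ$. Since $\tJ$ normalises $\psi_\beta$, we can define a character $\tl$ of $\tJ$ by
$$\tl\bigl(\beta^ja(1+x)\bigr)=\zeta^j\,\delta(a)\,\psi(2\tr\beta x),\qquad\zeta=\chi(-1)\delta(2)\xi,$$
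for $j\in\mathbb Z$, $a\in\oFx$ and $x\in\fP$. This is the character written $\tau\otimes\psi_{2\beta}$ in \cite{BHS2}. It induces to a simple cuspidal representation (see \cite[\S2]{BH})
$$\sigma=\cInd_{\tJ}^{\GL(2N,F)}\tl.$$
From $\zeta^2=\delta(-1)$ and \eqref{skew} we get
\begin{equation}\label{selfdual}
\tl(-\beta^2)=1,\qquad\tl(x^{*-1})=\tl(x)\quad(x\in\tJ).
\end{equation}
So $\sigma$ is invariant under $x\mapsto x^{*-1}$, hence self-dual by the theorem of Gelfand and Kazhdan \cite[Theorem 7.3]{BZ}.

Let $\epsilon_1$ be the central character of $\sigma$. It is quadratic and restricts to $\delta$ on $\oFx$. By the Eisenstein equation, $N_{E/F}(\beta)=-\beta^{2N}(1+x)$ with $x\in\fP$. Here $x^*=x$, so $\tr\beta x=0$ by \eqref{skew}, and
\begin{equation}\label{central}
\epsilon_1(N_{E/F}(\beta))=\delta(-1)\zeta^{2N}=(-1)^{(N+1)\frac{q-1}2}.
\end{equation}

From now on $\lambda$ and $\tl$ are extended by zero to $G$ and $\GL(2N,F)$.

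\section{The intertwining integral}\label{integral}

\subsection{A matrix decomposition}

Realise $H=\Sp(6N,F)$ on $V^3$, with the form $h(x_1,y_3)+h(x_2,y_2)+h(x_3,y_1)$. Let $P$ be its block upper triangular subgroup. The Levi factor $M$ consists of the matrices $m(x,g)=\diag(x,g,x^{*-1})$, and the modulus character of $P$ is $|\det x|^{4N+1}$. The group $\bar U$ consists of the matrices
$$\bar u(D,Z)=\begin{pmatrix}1&0&0\\D&1&0\\Z&-D^*&1\end{pmatrix},\qquad Z+Z^*+D^*D=0.$$
The condition says that $X=Z+\frac12D^*D$ is skew. As Haar measure we take $d\bar u=dD\,dX$, where $\fA$ and the lattice of skew elements of $\fA$ have volume $1$.

Let $w\in H$ be the block antidiagonal matrix with identity blocks. Then $\bar u(D,Z)$ lies in $PwU$ exactly when $Z$ is invertible, and in that case
\begin{equation}\label{bruhat}
\bar u(D,Z)=\begin{pmatrix}Z^{*-1}&Z^{-1}D^*&1\\0&g&D\\0&0&Z\end{pmatrix}w\begin{pmatrix}1&-Z^{-1}D^*&Z^{-1}\\0&1&DZ^{*-1}\\0&0&1\end{pmatrix}.
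\end{equation}
Here $g\in G$ is given by the first of the following formulas, and the second results from $D^*D=-Z-Z^*$:
\begin{equation}\label{g}
g=1+DZ^{-1}D^*,\qquad gD=-DZ^{-1}Z^*.
\end{equation}
We put $\Phi(\bar u(D,Z))=\tl(Z)\lambda(g)$ if $Z$ is invertible, and $\Phi=0$ otherwise.

\subsection{The integral as a power series}

In $\sigma\otimes\pi$, take the vector $v=\tl\otimes\lambda$, and let $\ell$ be evaluation at $1$. Then $\ell(m(x,g)v)=\tl(x)\lambda(g)$. Let $U_0$ be the compact open subgroup of $U$ whose blocks lie in $\fA$, and let $f_s\in I(s,\sigma,\pi)$ be the function supported on $PwU_0$ and equal to $v$ on $wU_0$. In the compact picture $f_s$ is a Laurent polynomial in $q^{-s}$. So any pole of
$$\Theta(s)=\ell\bigl(A(s)f_s(1)\bigr)=\int_{\bar U}\ell(f_s(\bar u))\,d\bar u$$
is a pole of $A(s)$.

By \eqref{bruhat} and \eqref{selfdual}, the integrand equals $|\det Z|^{-s-2N-1/2}\,\Phi(\bar u)$ when $Z^{-1}$ and $Z^{-1}D^*$ lie in $\fA$, and it vanishes elsewhere. For $Z\in\tJ$ with $\nu(Z)=-j$, we have $|\det Z|=q^j$, and the two conditions become $j\ge0$ and $\nu(D)\ge-j$. Hence, when $s$ has large real part,
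$$\Theta(s)=\sum_{j\ge0}c_j(j)\,q^{-js},\qquad\text{where}\quad c_j(r)=q^{-j(2N+1/2)}\int_{\substack{\nu(Z)=-j\\\nu(D)\ge-r}}\Phi(\bar u)\,d\bar u.$$

Conjugation by $m(\beta^{-1},1)$ sends $(D,Z)$ to $(D\beta,-\beta Z\beta)$ and multiplies volumes by $q^{4N+1}$. It does not change $g$, nor, by \eqref{selfdual}, $\tl(Z)$. Therefore
\begin{equation}\label{scale}
c_{j+2}(r+1)=c_j(r),
\end{equation}
and we need only study $c_0(r)$ and $c_1(r)$ for $r\ge0$.

\subsection{Localisation}

\begin{Lemma}\label{local}
Let $e\in\{0,1\}$ and $r\ge e$. Let $\Omega$ be the set of $\bar u(D,Z)$ with $\Phi\ne0$, $\nu(Z)=-e$, $\nu(D)=-r$ and $D\notin\tJ$. Then $\int_\Omega\Phi\,d\bar u=0$.
\end{Lemma}

\begin{proof}
Let $Y\in\fP^{r+1-e}$. Left multiplication by $\bar u(Y,-\frac12Y^*Y)$ sends $\bar u=\bar u(D,Z)\in\Omega$ to $\bar u'=\bar u(D',Z')$, where
$$D'=D+Y,\qquad Z'=Z-Y^*C,\qquad C=D+\tfrac12Y.$$
Since $Y\in\fP^{1-r}$, we still have $\nu(D')=-r$ and $D'\notin\tJ$. Put
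$$B=DZ^{-1},\qquad R=BY^*,\qquad S=YZ^{-1}D^*.$$
Then $\nu(B)=e-r$. The elements $R$, $S$ and $Y^*B$ lie in $\fP$, while $YZ^{-1}Y^*$ and $Y^*YZ^{-1}$ lie in $\fP^2$. In what follows, congruences are modulo $\fP^2$.

First, $Z'Z^{-1}\equiv1-Y^*B$. So $Z'\in\tI(1)Z$ and
$$\tl(Z')=\psi(-2\tr\beta Y^*B)\,\tl(Z).$$

Next, we have $DZ'^{-1}Y^*\equiv R$, $YZ'^{-1}D^*\equiv S$ and $YZ'^{-1}Y^*\equiv0$. Using $Z'^{-1}=Z^{-1}+Z'^{-1}Y^*CZ^{-1}$ and $g\in\fA$, we also have
$$DZ'^{-1}D^*=g-1+(DZ'^{-1}Y^*)(g-1+\tfrac12S)\equiv g-1+R(g-1).$$
Adding these, we see that $g'=1+D'Z'^{-1}D'^*$ satisfies $g'\equiv g+Rg+S$. The second formula of \eqref{g} gives $gS^*=-R$, that is, $S=-R^*g$. Hence $g'g^{-1}\equiv1+R-R^*$. So $g'\in I(1)g$ and, by \eqref{skew},
$$\lambda(g')=\psi(2\tr\beta BY^*)\,\lambda(g).$$

It follows that $\bar u'\in\Omega$ and
$$\Phi(\bar u')=\psi\bigl(2\tr((\beta B-B\beta)Y^*)\bigr)\,\Phi(\bar u).$$
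The map $\bar u\mapsto\bar u'$ is a measure-preserving bijection of $\Omega$, its inverse being the map attached to $-Y$. We now average over $Y\in\fP^{r+1-e}$. It suffices to show that, at every point of $\Omega$, the character of $Y$ just found is non-trivial.

If it were trivial, we would have $\beta B-B\beta\in\fP^{e-r}$. The class of $B\beta^{e-r}$ in $\fA/\fP$, which is non-zero, would then be fixed by the cyclic shift, and so would be a scalar. This gives $B\in\tJ$, whence $D\in\tJ$, a contradiction.
\end{proof}

If $D\in\tJ$ and $\Phi\neq0$, with $\nu(Z)=-e$ and $\nu(D)=-r$, then $e-2r=\nu(g-1)\ge0$. So for $r\ge1$ the condition $D\notin\tJ$ in the lemma is automatic. Thus $c_e(r)$ does not depend on $r\ge0$, and we call it $c_e$. By \eqref{scale}, $c_{2n+e}(2n+e)=c_e(n+e)=c_e$ for $n\ge0$, so
\begin{equation}\label{series}
\Theta(s)=\frac{c_0+c_1q^{-s}}{1-q^{-2s}}.
\end{equation}
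In computing $c_0$ and $c_1$ we take $r=0$, that is, $D\in\fA$.

\subsection{Computation of \texorpdfstring{$c_0$}{c0}}

Here $Z\in\oFx\tI(1)$, so $D^*D=-Z-Z^*$ is not in $\fP$, and $\nu(D)=0$. By Lemma~\ref{local} with $e=r=0$, we may restrict to $D\in\oFx\tI(1)$. A skew element that is scalar modulo $\fP$ lies in $\fP$, so the condition on $Z=X-\frac12D^*D$ becomes $X\in\fP$. This domain has volume $(q-1)q^{-2N}\cdot q^{-N}$.

On it, write $D\in a\tI(1)$ with $a\in\oFx$, and $Z=-\frac12a^2(1+z)$ with $z\in\fP$. Then $\tl(Z)=\delta(-2)\psi(2\tr\beta z)$. By \eqref{g}, the element $-g$ is conjugate under $D\in\tJ$ to $Z^{-1}Z^*$, which lies in $1-z+z^*+\fP^2$. So $\lambda(g)=\chi(-1)\psi(-2\tr\beta z)$. Thus $\Phi$ is constant, and
\begin{equation}\label{c0}
c_0=\chi(-1)\delta(-2)\,(q-1)q^{-3N}.
\end{equation}

\subsection{Computation of \texorpdfstring{$c_1$}{c1}}

Here $Z=a\beta+X_0-\frac12D^*D$, where $a$ runs through representatives of $k_F^\times$ and $X_0$ through the skew elements of $\fA$. Since $\tr X_0=0$ and $g\in1+a^{-1}D\beta^{-1}D^*+\fP^2$, we have
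$$\tl(Z)=\zeta\,\delta(a)\,\psi(-a^{-1}\tr D^*D),\qquad\lambda(g)=\psi(a^{-1}\tr\beta D\beta^{-1}D^*).$$
So $\Phi=\zeta\,\delta(a)\psi(a^{-1}Q(d))$, where $d=(d_i)$ is the class of $D$ in $\fA/\fP$ and
$$Q(d)=\sum_{i\bmod2N}(d_{i-1}-d_i)\,d_{1-i}=\sum_{i=1}^N(d_i-d_{1-i})^2-\sum_{i=1}^{N-1}(d_i-d_{-i})^2.$$
(Both expressions equal $\sum_id_id_{-i}-\sum_id_id_{1-i}$.) Up to sign, the $2N-1$ linear forms on the right are the successive differences of
$$d_0,\ d_1,\ d_{-1},\ d_2,\ \dots,\ d_{1-N},\ d_N,$$
so they are independent. In the sum over $d$, each positive square contributes $q^{1/2}\delta(a)\xi$ by \eqref{gauss}, each negative square contributes the complex conjugate, and the remaining variable contributes $q$. Hence $\sum_d\psi(a^{-1}Q(d))=q^{N+1/2}\delta(a)\xi$, and
\begin{equation}\label{c1}
c_1=q^{-2N-1/2}\,q^{-2N}\sum_{a\in k_F^\times}\zeta\,\delta(a)\,q^{N+1/2}\delta(a)\xi=\zeta\xi\,(q-1)q^{-3N}.
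\end{equation}

\subsection{The Jordan set}

By the definition of $\zeta$ we have $\zeta\xi=\chi(-1)\delta(-2)$, so \eqref{c0} and \eqref{c1} give $c_1=c_0$. Then \eqref{series} becomes
$$\Theta(s)=\chi(-1)\delta(-2)\,\frac{(q-1)q^{-3N}}{1-q^{-s}},$$
and $A(s)$ has a pole at $s=0$. We saw in Section~\ref{simple} that $\pi$ is generic and that $\sigma$ is self-dual with central character $\epsilon_1\ne1$. Proposition~\ref{criterion} applies and, with \eqref{central}, proves the following.

\begin{Theorem}[{\cite[Theorem 4.16]{BHS2}}]\label{main}
Let $F$ be a non-archimedean local field of odd residual characteristic. Let $\pi=\cInd_{\{\pm1\}I(1)}^G\chi\otimes\psi_\beta$ be any simple cuspidal representation of $G=\Sp(2N,F)$, and put $E=F[\beta]$. Then
$$\Jord(\pi)=\{(\epsilon_1,1),(\sigma,1)\},$$
where:
\begin{itemize}
\item $\epsilon_1$ is the ramified quadratic character of $F^\times$ such that
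$$\epsilon_1(N_{E/F}(\beta))=(-1)^{(N+1)\frac{q-1}2};$$
\item $\sigma$ is the simple cuspidal representation of $\GL(2N,F)$ compactly induced from the character of $E^\times\tI(1)$ that equals $\psi_{2\beta}$ on $\tI(1)$, equals $\delta$ on $\oFx$, and takes the value $\chi(-1)\delta(2)\xi$ at $\beta$.
\end{itemize}
\end{Theorem}

\begin{Remark}
Replacing $\zeta$ by $-\zeta$ gives the other self-dual unramified twist of $\sigma$. This changes the sign of $c_1$ but not that of $c_0$, and the pole of \eqref{series} at $s=0$ disappears. In this way the integral separates the two twists.
\end{Remark}

\section{The Langlands parameter}\label{Langlands}

Suppose that $F$ has characteristic zero, and write $\St_n$ for the irreducible representation of $\SL(2,\mathbb C)$ of dimension $n$. M\oe glin's theorem \cite{Mo} says that Arthur's parameter of a cuspidal representation $\pi$ of $G$ is the sum of the $\phi_\rho\otimes\St_n$, where $(\rho,s)$ runs through $\Jord(\pi)$ and $n$ through the positive integers among $2s-1,2s-3,\dots$. In our case $\phi_\sigma$ is irreducible and self-dual with non-trivial determinant, hence orthogonal. Theorem~\ref{main} thus gives the parameter.

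\begin{Theorem}[{\cite[Theorem 5.1]{BHS2}}]
Assume that $F$ has characteristic zero, and keep the notation of Theorem~\ref{main}. The Langlands parameter of $\pi$ is $\epsilon_1\oplus\phi_\sigma$, and $\phi_\sigma$ is irreducible and orthogonal of dimension $2N$.
\end{Theorem}

\begin{Remark}
Proposition~\ref{criterion} also gives $\phi_\pi=\epsilon_1\oplus\phi_\sigma$ in every characteristic. In characteristic $p$, this is the description of the transfer of $\pi$ obtained in \cite{BHS3}.
\end{Remark}

\end{document}
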